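\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}

\title[Rough integrands]{Rough integrands in Maz'ya's endpoint inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

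\begin{document}
\begin{abstract}
We remove the Lipschitz assumption on the integrand from the point-source
criterion for Maz'ya's endpoint inequalities with the kernels
$x|x|^{\alpha-d-1}$ on $\R^d$. For $\alpha\ge1$, the criterion holds for
every bounded Borel angular part on the whole space, on convex sets, and
on piecewise Dini domains. In particular, Maz'ya's original inequality
requires no continuity. On Lipschitz domains, any H\"older exponent
greater than $1-\alpha$ suffices, and this threshold is sharp. For the
planar Newton kernel and an even integrand of mean zero, the criterion
holds on all bounded open sets if and only if the angular part has
bounded variation.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $d\ge2$, and let $\Phi$ be positively $d/(d-1)$-homogeneous with mean
zero on the unit sphere. Maz'ya \cite{Mazya2010,MazyaProblems} asked
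whether
\begin{equation}\label{eq:mazya}
 \left|\int_{\R^d}\Phi(\nabla u)\dd x\right|
 \le C\|\Delta u\|_1^{d/(d-1)},\qquad u\in C_c^\infty(\R^d).
\end{equation}
Stolyarov proved this for $\Phi$ Lipschitz on the sphere, as a case of a
theorem on homogeneous kernels \cite{StWhole}. He then treated domains
with H\"older continuous normal \cite{StDomains}.

\paragraph{The point-source criterion.}
Long and Zou \cite{LZ1} considered arbitrary bounded planar open sets.
Their Theorem~1.1 derives the endpoint inequality from absolute
summability of annular moments. Their Theorem~1.2 shows that, for the
Newton kernel and a trace-free quadratic form, the inequality holds
exactly when the signed integrals generated by a single point source are
bounded. In \cite[Theorem~1.1]{LZ2} they extended this criterion to all
dimensions, to measurable sets, and to general kernels and integrands with
Lipschitz angular parts. That paper also covers weights, vector sources
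and anisotropic dilations, and gives counterexamples to several
relaxations of its general hypotheses.

\paragraph{The regularity of the integrand.}
All these theorems assume that $\Phi$ is Lipschitz on the sphere, and there
is a reason for this. Perturb a unit point source by a mass $1/N$ on each
of $N$ scales. If $\Phi$ has modulus of continuity $\varpi$, a pointwise
estimate gives the error $N\varpi(1/N)$, which stays bounded only in the
Lipschitz case. We show that for the Newton kernel and its fractional
analogues the integral behaves much better than this. On a large class of
sets, which includes $\R^d$ and the Dini and convex domains of \cite{LZ1},
the Newton criterion holds without any continuity of $\Phi$. On arbitrary
planar open sets it can fail, and we find the exact condition for even
integrands.

\paragraph{Methods and antecedents.}
We distribute the integrand among the points of the source and estimate
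each share around a fixed centre. Source-centred normalization appears,
shell by shell, in \cite[Section~2]{LZ2}. Here it is applied to the whole
potential, because a rough $\Phi$ does not allow the kernel to be split
into shells. The main new step is to regard a perturbation of the source
as a small displacement of space. After a Lipschitz truncation, this
displacement almost preserves volume, since its divergence is controlled
by the perturbing mass. Lusin--Lipschitz estimates for such fields go back
to Calder\'on and Zygmund; see \cite{APR,BC}. The volume that crosses a
boundary is controlled by the variation that Kr\'al \cite{Kral} used in the
theory of layer potentials. The necessity argument follows
\cite[Section~2]{StDomains} and \cite[Section~2]{LZ1}.

Section~\ref{sec:displacement} proves the displacement estimates, and
Section~\ref{sec:criterion} deduces the criterion.
Section~\ref{sec:tangent} contains the geometric and PDE consequences,
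Section~\ref{sec:sharp} the counterexamples, and Section~\ref{sec:scope}
the questions left open.

\paragraph{\bf Notation and constants.}
We write $B_r=B(0,r)$, $\sigma$ for surface measure on $\Sph^{d-1}$, and
$\|\nu\|$ for the total variation of a signed measure. In the plane,
$e_t=(\cos t,\sin t)$. We fix a nonnegative, radially nonincreasing
$\rho\in C_c^\infty(B_1)$ of integral one and put
$\rho_t=t^{-d}\rho(\cdot/t)$. In Sections~\ref{sec:displacement}
and~\ref{sec:criterion}, implicit constants depend only on $d,\alpha$ and
the displayed exponents. Later they may also depend on a fixed domain or
cutoff.

\subsection{Analytic hypotheses}
Throughout,
\[
 d\ge2,\qquad 0<\alpha<d,\qquad \beta=d-\alpha,\qquad p=d/\beta,\qquad
 K(x)=K_\alpha(x)=x|x|^{-\beta-1}.
\]
Thus $K_1$ is the Newton kernel. The angular part $\phi$ is a bounded real
Borel function on $\Sph^{d-1}$, extended to $\R^d$ with homogeneity zero
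and $\phi(0)=0$. We put $\Phi(\xi)=|\xi|^p\phi(\xi)$. Let
$\|\phi\|_0=\sup|\phi|$, and for $0<\gamma<1$ let $\|\phi\|_\gamma$ be the
$C^\gamma(\Sph^{d-1})$ norm.

For a real weight $w\in L^\infty(\R^d)$, define
\[
 J_w^\pm(a;r,R)=\int_{r<|z|<R}w(a+z)\,\phi(\pm z)\frac{\dd z}{|z|^d},
 \qquad
 \cP(w,\phi)=\sup_{a\in\R^d,\ 0<r<R,\ \pm}|J_w^\pm(a;r,R)|.
\]
Since $\Phi(\pm K(z))=\phi(\pm z)|z|^{-d}$, this is the point-source test
of \cite{LZ1,LZ2}. Let $\cC(w,\phi)\in[0,\infty]$ be the best constant in
\begin{equation}\label{eq:density}
 \left|\int w\,\Phi(K*f)\dd x\right|\le\cC(w,\phi)\|f\|_1^p
 \qquad\Bigl(f\in C_c^\infty(\R^d),\ \int f=0\Bigr).
\end{equation}
For $w=\one_\Omega$ we write $\cP(\Omega,\phi)$ and $\cC(\Omega,\phi)$.

For a bounded $v\in BV_{\rm loc}(\R^d)$ with $Dv=n_v|Dv|$, put
\[
 \cV(v)=\sup_{y\in\R^d}\int_{x\ne y}
        \frac{|n_v(x)\cdot(x-y)|}{|x-y|^d}\dd|Dv|(x),
 \qquad
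 \cR(v)=\sup_{z,r}\frac{|Dv|(B(z,r))}{r^{d-1}}.
\]
Both are set to $\infty$ if $v\notin BV_{\rm loc}$. They are invariant under
translations, dilations and reflections. We call $\cV$ the \emph{visual
variation}. For an indicator it is the largest solid angle, counted with
multiplicity, under which the boundary is seen from a point. It is finite
for convex sets, polyhedra and piecewise-$C^{1,\mathrm{Dini}}$ domains
(Lemma~\ref{lem:classes}). Every bounded Lipschitz domain has
$\cR(\one_\Omega)<\infty$.

\subsection{The criterion for rough integrands}

\begin{theorem}\label{thm:main}
Suppose that $S<\infty$ in one of the following cases:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item $\alpha\ge1$ and $S=\|\phi\|_0(\|w\|_\infty+\cV(w))$;
\item $\alpha\ge1$ and $S=\|w\|_\infty(\|\phi\|_0+\cV(\phi))$;
\item $0\le\gamma<1$, $\gamma>1-\alpha$, and
      $S=\|\phi\|_\gamma(\|w\|_\infty+\cR(w))$.
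\end{enumerate}
Then every finite signed measure $f$ with $w\,\Phi(K*f)\in L^1(\R^d)$
satisfies
\begin{equation}\label{eq:main}
 \left|\int w\,\Phi(K*f)\dd x\right|
 \le C\bigl(\cP(w,\phi)+S\bigr)\|f\|^p,
\end{equation}
with $C$ depending only on $d,\alpha,\gamma$. Conversely, for all $w$ and
$\phi$,
\begin{equation}\label{eq:necessity}
 \cP(w,\phi)\le2^p\cC(w,\phi)+C\|w\|_\infty\|\phi\|_0.
\end{equation}
Hence, in each of the three cases, $\cC(w,\phi)<\infty$ if and only if
$\cP(w,\phi)<\infty$.
\end{theorem}

On a bounded set, the integrability assumption holds for the data
$f\in L^1\cap L^s_{\rm loc}$, $s>1$, of \cite{LZ1}. Case (b) places no
condition on the set. It includes all Lipschitz $\phi$ and, in the plane,
all $\phi$ of bounded variation on the circle (Lemma~\ref{lem:visual}).
Case (a) with $w=1$ gives the following form of \eqref{eq:mazya}.

\begin{corollary}\label{cor:whole}
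Inequality \eqref{eq:mazya} holds, with constant $C_d\|\phi\|_0$, for every
bounded Borel $\phi$ of mean zero. In particular, with $p=d/(d-1)$, every
Borel set $E\subset\Sph^{d-1}$ and every $u\in C_c^\infty(\R^d)$ satisfy
\[
 \left|\int_{\{\nabla u/|\nabla u|\in E\}}|\nabla u|^p\dd x
 -\frac{\sigma(E)}{\sigma(\Sph^{d-1})}\int_{\R^d}|\nabla u|^p\dd x\right|
 \le C_d\|\Delta u\|_1^p.
\]
\end{corollary}

No $L^q$ norm of $\phi$ with $q<\infty$ can replace $\|\phi\|_0$, because
$\nabla u$ can be a nonzero constant on an open set.

\subsection{Optimality}

\begin{theorem}\label{thm:bv}
Let $d=2$, $\alpha=1$, and let $\phi$ be bounded, even and of mean zero on
$\Sph^1$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item every bounded open set $\Omega$ with $\cP(\Omega,\phi)<\infty$ has
      $\cC(\Omega,\phi)<\infty$;
\item $\phi$ agrees almost everywhere on $\Sph^1$ with a function of
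      bounded variation.
\end{enumerate}
\end{theorem}

Up to null sets, the even functions of mean zero are exactly those for
which the inequality holds on a disc; see Corollary~\ref{cor:tangent}.
Thus the criterion on arbitrary open sets is valid for step functions,
while it fails for some $\phi$ that lie in every $C^\gamma$, $\gamma<1$.

\begin{theorem}\label{thm:holder}
The condition $\gamma>1-\alpha$ in Theorem~\ref{thm:main}\textup{(c)}
cannot be replaced by $\gamma\ge1-\alpha$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For $d\ge2$ and $0<\alpha<1$, there is $\phi\in C^{1-\alpha}(\Sph^{d-1})$
with $\cP(\Omega,\phi)<\infty=\cC(\Omega,\phi)$ for both $\Omega=\R^d$ and
$\Omega=B_1$.
\item For $d=2$ and $\alpha=1$, there are a bounded Lipschitz domain
$\Omega$ and $\phi\in C(\Sph^1)$ with
$\cP(\Omega,\phi)<\infty=\cC(\Omega,\phi)$.
\end{enumerate}
\end{theorem}

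So case (a) holds for no $\alpha<1$, and at $\alpha=1$ one cannot replace
$\cV(w)$ by $\cR(w)$ there.

\subsection{Tangent cones and the PDE inequality}
A \emph{cornered Dini domain} will mean a finitely cornered
piecewise-$C^{1,\mathrm{Dini}}$ planar domain in the sense of
\cite[Section~1]{LZ1}. Its tangent models are the plane, the tangent
half-planes, and the vertex cones. Those of a $C^{1,\mathrm{Dini}}$ domain
in $\R^d$ are $\R^d$ and the tangent half-spaces. The next two statements
extend \cite[Corollary~1.10 and Theorem~1.5]{LZ1} and
\cite[Theorem~1.2 and Corollary~1.1]{StDomains}, for our kernels, to bounded
Borel $\phi$.

\begin{corollary}\label{cor:tangent}
Let $\alpha\ge1$, and let $\Omega$ be a bounded $C^{1,\mathrm{Dini}}$ domain
in $\R^d$ or a cornered Dini domain. Then $\cC(\Omega,\phi)<\infty$ if and
only if
\begin{equation}\label{eq:cancel}
 \int_{G\cap\Sph^{d-1}}\phi(\pm\theta)\dd\sigma(\theta)=0
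 \quad\text{for both signs and every tangent model }G.
\end{equation}
\end{corollary}

\begin{corollary}\label{cor:pde}
Let $\alpha=1$. Let $\Omega$ be a bounded smooth domain in $\R^d$, a
cornered Dini domain, or a bounded strictly convex planar $C^1$ domain. Put
$N_\Omega(u)=\|\Delta u\|_{L^1(\Omega)}+\|\partial_nu\|_{L^1(\partial\Omega)}$.
Then
\[
 \left|\int_\Omega\Phi(\nabla u)\dd x\right|\le C\,N_\Omega(u)^{d/(d-1)}
 \qquad\bigl(u\in C^\infty(\overline\Omega)\bigr)
\]
holds with a finite $C$ if and only if $\cP(\Omega,\phi)<\infty$. For the
first two classes this is equivalent to \eqref{eq:cancel}.
\end{corollary}

\section{Displacement estimates on an annulus}\label{sec:displacement}

Put $A=\{1/4<|x|<4\}$ and $A_0=\{1/2\le|x|\le2\}$. Fix a nonnegative
$\chi\in C_c^\infty((1/2,2))$ with $\int\chi(t)\dd t/t=1$, and let
$\zeta(x)=\chi(|x|)|x|^{-d}$. This section estimates
\[
 \cD_\phi(U)=\int\zeta\,w\,\bigl[\phi(K+U)-\phi(K)\bigr]\dd x
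\]
linearly in the size of the source of the field $U$. Fix
$\psi\in C_c^\infty(A)$ equal to $|x|^{\beta+1}$ on $A_0$. By homogeneity,
\begin{equation}\label{eq:as-displacement}
 \phi\bigl(K(x)+U(x)\bigr)=\phi\bigl(x+\psi(x)U(x)\bigr),\qquad x\in A_0.
\end{equation}
Also fix a smooth nondecreasing $\vartheta$, equal to $0$ on
$(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Put
$K_\alpha^t(x)=\vartheta(|x|/t)K_\alpha(x)$ for $t>0$, and
$K_\alpha^0=K_\alpha$.

\subsection{Visual variation}

\begin{lemma}\label{lem:visual}
One has $\cR(v)\lesssim\cV(v)$, and convolution with $\rho_t$ increases
neither quantity. If $\phi$ is Lipschitz on the sphere, then
$\cV(\phi)<\infty$. If $d=2$, then $\cV(\phi)$ is at most $\pi$ times the
essential variation of $\phi$ on $\Sph^1$.
\end{lemma}

\begin{proof}
The first bound is classical, cf.\ \cite{Kral}. Given $B(z,r)$, let
$y_1,\dots,y_d$ be the points obtained by moving $z$ a distance $2dr$ along
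the coordinate axes. For $x\in B(z,r)$ and $|n|=1$,
\[
 \sum_i|n\cdot(x-y_i)|\ge dr,\qquad |x-y_i|\le3dr.
\]
Integrate against $|Dv|$ over $B(z,r)$. The assertion on convolution
follows from translation invariance and Minkowski's inequality.

For Lipschitz $\phi$ we have $|\nabla\phi(x)|\le C/|x|$ and
$x\cdot\nabla\phi=0$. Hence
$|\nabla\phi\cdot(x-y)|\le C|x|^{-1}\min\{|y|,|x-y|\}$. After division by
$|x-y|^d$ this has a finite integral, which by scaling is the same for all
$y\ne0$. In the plane, $D\phi$ is a superposition of unit normals times
arclength on rays from the origin, weighted by the derivative of
$t\mapsto\phi(e_t)$. Each ray is seen from $y$ under an angle at most $\pi$.
\end{proof}

\subsection{Lipschitz truncation of a Newton field}

\begin{lemma}\label{lem:truncation}
There is $\lambda=\lambda(d,\alpha)>0$ with the following property. For
every signed measure $\nu$ on $B_4$ with $\|\nu\|\le\lambda$, there are a
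closed set $F$ and a $\frac12$-Lipschitz field $Z$, supported in
$\supp\psi$, such that $Z=\psi\,K_1*\nu$ on $F$ and
\begin{equation}\label{eq:truncation}
 |\R^d\setminus F|+\|Z\|_1+\|\det(I+\nabla Z)-1\|_1\lesssim\|\nu\|.
\end{equation}
\end{lemma}

\begin{proof}
Put $U_t=K_1^t*\nu$, which is smooth in $(x,t)$ for $t>0$, and define
\[
 \Theta(x_0)=\sup\bigl\{|\nabla U_t(x)|+t^{-d}|\nu|(B(x,t)):
                 t>0,\ |x-x_0|<2t\bigr\}.
\]
This function is lower semicontinuous. For $|x-x_0|<2t$,
\[
 \bigl|\nabla K_1^t(x-y)-\nabla K_1(x_0-y)\one_{\{|x_0-y|>4t\}}\bigr|
 \lesssim\frac t{(t+|x_0-y|)^{d+1}}.
\]
Hence $\Theta\lesssim T^*\nu+\mathrm M\nu$. Here $\mathrm M$ is the
Hardy--Littlewood maximal operator, and $T^*$ is the maximal truncated
singular integral with kernel $\nabla K_1$. This kernel is smooth off the
origin, homogeneous of degree $-d$, and has mean zero on the sphere. Both
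operators therefore map finite measures to weak $L^1$
\cite[Chapter~2]{Tolsa}, so $|\{\Theta>s\}|\lesssim\|\nu\|/s$. Let
\[
 F=\{\Theta\le\lambda\},\qquad \delta=\dist(\cdot,F),\qquad
 \Theta_\lambda=\min\{\Theta,\lambda\}.
\]
Then $|\R^d\setminus F|\lesssim\|\nu\|/\lambda$ and
\begin{equation}\label{eq:theta-q}
 \|\Theta_\lambda\|_q^q\lesssim_q\lambda^{q-1}\|\nu\|\qquad(1<q<\infty).
\end{equation}
Using both $x_0$ and a point of $F$ nearest to $x$, we obtain
\begin{equation}\label{eq:above-delta}
 |\nabla U_t(x)|+t^{-d}|\nu|(B(x,t))\le\Theta_\lambda(x_0)
 \qquad\text{if }t\ge\delta(x),\ |x-x_0|<2t.
\end{equation}

Define $W(x)=U_{\delta(x)}(x)$. For $x\in F$ this is $K_1*\nu(x)$, and the
integral converges absolutely because $|\nu|(B(x,t))\le\lambda t^d$ for all
$t$. Thus $W$ is the pointwise limit, as $\eps\downarrow0$, of
$W_\eps(x)=U_{\max\{\delta(x),\eps\}}(x)$. We have
$|\partial_tU_t(x)|\lesssim t^{-d}|\nu|(B(x,t))$. The chain rule and
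\eqref{eq:above-delta} give $|\nabla W_\eps|\lesssim\Theta_\lambda$ almost
everywhere. Near $F$ one has $W_\eps=U_\eps$, and
\[
 \dv K_1^\eps=\eps^{-1}\vartheta'(|x|/\eps)|x|^{1-d}
\]
has $L^1$ norm $\sigma(\Sph^{d-1})$. Therefore
\[
 \|\dv W_\eps\|_1\lesssim\|\nu\|+\lambda|\R^d\setminus F|\lesssim\|\nu\|.
\]
The gradients converge weak-$*$ in $L^\infty$. So $W$ is Lipschitz,
$|\nabla W|\lesssim\Theta_\lambda$, and $\|\dv W\|_1\lesssim\|\nu\|$.
Moreover $|W|\le|K_1|*|\nu|$, so $\|W\|_{L^1(B_4)}\lesssim\|\nu\|$. Together
with the Lipschitz bound, this gives $|W|\lesssim\lambda$ on $B_4$.

Put $Z=\psi W$. Its Lipschitz constant is at most $C\lambda$, with $C$
independent of $\lambda$. Fix $\lambda$ so that $C\lambda\le1/2$. The
preceding bounds give
\begin{equation}\label{eq:Z-q}
 \|Z\|_1+\|\dv Z\|_1+\|\nabla Z\|_q^q\lesssim_q\|\nu\|\qquad(1<q<\infty).
\end{equation}
Since $\det(I+\nabla Z)=1+\dv Z+O(|\nabla Z|^2)$, this proves
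\eqref{eq:truncation}.
\end{proof}

\subsection{The volume displaced across a boundary}
We need a second norm on sources:
\[
 \|\nu\|_*=\sup_{\mathfrak m}\int|K_1|*|\nu|\dd\mathfrak m.
\]
The supremum is over positive measures $\mathfrak m$ on $B_4$ with
$\mathfrak m(B(z,r))\le r^{d-1}$ for all balls. Testing with a multiple of
Lebesgue measure shows that $\|\nu\|\lesssim\|\nu\|_*$ when $\nu$ is carried
by $B_4$.

\begin{lemma}\label{lem:displacement}
Let $\nu$ and $Z$ be as constructed in Lemma~\ref{lem:truncation}, and put
$T(x)=x+Z(x)$. For every bounded $v\in BV_{\rm loc}(\R^d)$,
\[
 \|v\circ T-v\|_1\lesssim\cV(v)\|\nu\|
 \qquad\text{and}\qquad
 \|v\circ T-v\|_1\lesssim\cR(v)\|\nu\|_*.
\]
\end{lemma}

\begin{proof}
The maps $T_s(x)=x+sZ(x)$, $0\le s\le1$, are bi-Lipschitz homeomorphisms of
$\R^d$ with constants $1/2$ and $3/2$. In particular they preserve null
sets. By Lemma~\ref{lem:visual} we may assume that $v$ is smooth. Then
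\[
 \|v\circ T-v\|_1\le\int_0^1\!\!\int|\nabla v(T_sx)\cdot Z(x)|\dd x\dd s.
\]
Fix $s$ and put $\dd\mathfrak m=|\nabla v(T_sx)|\dd x$. A change of variables
gives $\mathfrak m(B(z,r))\lesssim\cR(v)r^{d-1}$. Since
$|Z|\lesssim\one_{B_4}|K_1|*|\nu|$, the second estimate follows.

For the first estimate, note that the construction gives
\[
 Z(x)=\psi(x)\int k(x,y)(x-y)\dd\nu(y),\qquad
 0\le k(x,y)\le\frac{\one_{\{|x-y|>\delta(x)/2\}}}{|x-y|^d}.
\]
We move the source together with the point of evaluation, writing
\[
 x-y=(T_sx-T_sy)-s\bigl(Z(x)-Z(y)\bigr).
\]
The first term contributes at most a constant times
\[
 \iint\frac{|\nabla v(T_sx)\cdot(T_sx-T_sy)|}{|T_sx-T_sy|^d}
       \dd x\dd|\nu|(y)\lesssim\cV(v)\|\nu\|.
\]
For the second term use $|x-y|^{-d}\simeq\int_{2|x-y|}^\infty t^{-d-1}\dd t$.
Its contribution is at most a constant times
$\int\!\int_0^\infty g(x,t)\dd t\dd\mathfrak m(x)$, where
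\[
 g(x,t)=\one_{\{t>\delta(x)\}}\,\frac{\osc_{B(x,t)}Z}{t}\,
        \frac{|\nu|(B(x,t))}{t^d}.
\]
The measure $\dd\mathfrak m\dd t$ gives $B(z,r)\times(0,r)$ mass at most
$C\cR(v)r^d$. Carleson's inequality \cite[Chapter~II, Section~2]{Stein}
therefore yields
\[
 \iint g\dd t\dd\mathfrak m\lesssim\cR(v)\int g^*\dd x,\qquad
 g^*(x_0)=\sup_{|x-x_0|<t}g(x,t).
\]
By Morrey's inequality and \eqref{eq:above-delta},
$g^*\lesssim(\mathrm M|\nabla Z|^{2d})^{1/(2d)}\,\Theta_\lambda$. Take
$q=4d$. H\"older's inequality, the maximal theorem, \eqref{eq:theta-q} and
\eqref{eq:Z-q} give
\[
 \int g^*\dd x\lesssim\|\nabla Z\|_q\|\Theta_\lambda\|_{q'}
 \lesssim\|\nu\|^{1/q}\|\nu\|^{1/q'}=\|\nu\|.
\]
Finally, $\cR(v)\lesssim\cV(v)$.
\end{proof}

\begin{proposition}\label{prop:newton}
Let $\nu$ be a finite signed measure on $B_4$, and let $U=K_1*\nu$ almost
everywhere on $A_0$. Then
\begin{align}
 |\cD_\phi(U)|&\lesssim\|\phi\|_0(\|w\|_\infty+\cV(w))\,\|\nu\|,\label{eq:Da}\\
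 |\cD_\phi(U)|&\lesssim\|w\|_\infty(\|\phi\|_0+\cV(\phi))\,\|\nu\|,\label{eq:Db}\\
 |\cD_\phi(U)|&\lesssim\|\phi\|_0(\|w\|_\infty+\cR(w))\,\|\nu\|_*.\label{eq:Dc}
\end{align}
\end{proposition}

\begin{proof}
If $\|\nu\|>\lambda$, use $|\cD_\phi(U)|\lesssim\|w\|_\infty\|\phi\|_0$.
Otherwise \eqref{eq:as-displacement} and Lemma~\ref{lem:truncation} give
\[
 \cD_\phi(U)=\int\zeta w\,(\phi\circ T-\phi)\dd x
             +O(\|w\|_\infty\|\phi\|_0\|\nu\|).
\]
Lemma~\ref{lem:displacement} with $v=\phi$ proves \eqref{eq:Db}. For the
other two bounds, change variables in $\int\zeta w\phi$ to get
\[
 \int\zeta w\,(\phi\circ T-\phi)\dd x
 =\int(\phi\circ T)\bigl[\zeta w-((\zeta w)\circ T)\det\nabla T\bigr]\dd x.
\]
By \eqref{eq:truncation}, the bracket has $L^1$ norm at most
$C\|w\|_\infty\|\nu\|+C\|w\circ T-w\|_1$. Apply
Lemma~\ref{lem:displacement} with $v=w$.
\end{proof}

\subsection{Perturbations of a point source}
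Put $\beta_0=\min\{1,\beta\}$ and
\[
 \omega(y)=\frac1{1+|y|^{\beta_0}},\qquad
 \kappa=\omega(1-\omega),\qquad
 E_y=K(\cdot-y)-\omega(y)K.
\]
Then $\kappa(y)\simeq\min\{|y|,|y|^{-1}\}^{\beta_0}$. If $|y|\le1/8$ or
$|y|\ge8$, direct differentiation gives $\|E_y\|_{C^1(A)}\lesssim\kappa(y)$.
For the remaining $y$ we have $\kappa(y)\simeq1$. Since
$K\in L^q_{\rm loc}$ for $q<p$,
\begin{equation}\label{eq:Ey}
 \|E_y\|_{L^q(A)}\lesssim_q\kappa(y)\qquad(y\in\R^d,\ 1\le q<p).
\end{equation}

\begin{proposition}\label{prop:stability}
Let $S$ be as in any case of Theorem~\ref{thm:main}. For a finite signed
measure $g$, put $U=\int E_y\dd g(y)$ and $\epsilon=\int\kappa\dd|g|$. Then
$|\cD_\phi(U)|\lesssim S\epsilon$.
\end{proposition}

\begin{proof}
For $0\le t\le1/8$ let $E_y^t=K^t(\cdot-y)-\omega(y)K$ and
$U^t=\int E_y^t\dd g(y)$. We use $t=0$ only when $\alpha\ge1$. On $A$, the
field $E_y^t$ is the gradient of a function $h_y^t$ of mean zero. Fix
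$\eta\in C_c^\infty(A)$ equal to one near $A_0$, and put
\[
 \nu_y^t=\sigma(\Sph^{d-1})^{-1}\Delta(\eta h_y^t),\qquad
 \nu^t=\int\nu_y^t\dd g(y).
\]
Then $U^t=K_1*\nu^t$ almost everywhere on $A_0$.

If $|y|\le1/8$ or $|y|\ge8$, then $E_y^t=E_y$ on $A$, and $\nu_y^t$ has a
density bounded by $C\kappa(y)$. For the other $y$, the product rule gives
\[
 |\nu_y^t|\lesssim\one_A\bigl(|\dv K^t|(\cdot-y)+|\cdot-y|^{\alpha-d}\bigr).
\]
Here $\dv K=\sigma(\Sph^{d-1})\delta_0$ if $\alpha=1$, and
$\dv K=(\alpha-1)|x|^{\alpha-1-d}$ if $\alpha>1$. For $t>0$ one has
$|\dv K^t|\lesssim|x|^{\alpha-1-d}\one_{\{|x|\ge t/2\}}$. Also
\[
 \|r^{-d}\one_{B(y,r)}\|_*\lesssim\log(32/r)\qquad(0<r\le16),
\]
because $|K_1|*(r^{-d}\one_{B_r})\lesssim(r+|x|)^{1-d}$. Summing over dyadic
$r$ and integrating in $y$, we obtain
\begin{equation}\label{eq:nu-bounds}
 \begin{gathered}
 \|\nu^0\|\lesssim\epsilon\quad(\alpha\ge1),\qquad
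 \|\nu^0\|_*\lesssim\epsilon\quad(\alpha>1),\\
 \|\nu^t\|_*\lesssim t^{\alpha-1}\log^2(1/t)\,\epsilon
 \quad(\alpha\le1,\ t>0).
 \end{gathered}
\end{equation}
Proposition~\ref{prop:newton} now proves cases (a) and (b), and also case
(c) when $\alpha>1$.

It remains to treat (c) for $\alpha\le1$, where $\gamma>1-\alpha\ge0$.
Normalize $\|\phi\|_\gamma=1$ and $\|w\|_\infty+\cR(w)=1$. By mollification
on the sphere, $\phi=\sum_{j\ge3}\phi_j$, where
$\|\phi_j\|_0\lesssim2^{-j\gamma}$ and $\phi_j$ has Lipschitz constant
$O(2^{j(1-\gamma)})$ on the sphere. Take $t=2^{-j}$. We have
$\|U-U^t\|_{L^1(A)}\lesssim t^\alpha\epsilon$. By \eqref{eq:Ey}, the part of
$A_0$ where $|U|>|K|/2$ has measure $O(\epsilon)$. On the rest of $A_0$,
\[
 |\phi_j(K+U)-\phi_j(K+U^t)|\lesssim2^{j(1-\gamma)}|U-U^t|.
\]
Together with \eqref{eq:Dc} and \eqref{eq:nu-bounds}, this gives
\[
 |\cD_{\phi_j}(U)|
 \lesssim|\cD_{\phi_j}(U^t)|+2^{-j\gamma}\epsilon+2^{j(1-\gamma-\alpha)}\epsilon
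 \lesssim j^22^{j(1-\alpha-\gamma)}\epsilon.
\]
The series over $j$ converges.
\end{proof}

\section{Source-centred reduction and the signed criterion}\label{sec:criterion}

\subsection{Sufficiency}

\begin{proof}[Proof of \eqref{eq:main}]
Assume $f\ne0$. Put $\mu=|f|$, $V=K*f$ and $P=|K|*\mu$. Almost everywhere,
$|V|\le P$ and $0<P<\infty$. Since $\int|K(x-a)|\dd\mu(a)=P(x)$ and
$w\Phi(V)\in L^1$, Fubini's theorem gives
\[
 \int w\,\Phi(V)\dd x=\int I(a)\dd\mu(a),\qquad
 I(a)=\int w(x)\,\Phi(V(x))\frac{|K(x-a)|}{P(x)}\dd x.
\]
The integral $I(a)$ converges absolutely for $\mu$-almost every $a$. Fix
such a point. It suffices to prove
\begin{equation}\label{eq:one-centre}
 |I(a)|\lesssim(\cP(w,\phi)+S)\|f\|^{p-1}.
\end{equation}
Let $I_r$ be the integral defining $I(a)$ with the factor $\chi(|x-a|/r)$
inserted. Then $I(a)=\int_0^\infty I_r\dd r/r$. Define the smoothed masses
\[
 m(r)=\int\omega\Bigl(\frac{y-a}r\Bigr)\dd f,\quad
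 n(r)=\int\omega\Bigl(\frac{y-a}r\Bigr)\dd\mu,\quad
 e(r)=\int\kappa\Bigl(\frac{y-a}r\Bigr)\dd\mu.
\]
They satisfy $|m|\le n\le\|f\|$, $e\le n$, $n>0$, $|m'|\le n'$ and
$rn'=\beta_0e$. In particular,
\begin{equation}\label{eq:ftc}
 \beta_0\int_0^\infty n^{p-2}e\,\frac{\dd r}r
 =\int_0^\infty n^{p-2}n'\dd r\le\frac{\|f\|^{p-1}}{p-1}.
\end{equation}
Put $c_\pm=\max\{\pm m,0\}^p/n$ and
\[
 \mathfrak a_\pm(r)=\int\chi(|z|/r)\,w(a+z)\,\phi(\pm z)\frac{\dd z}{|z|^d}.
\]
We claim that
\begin{equation}\label{eq:one-scale}
 |I_r-c_+(r)\mathfrak a_+(r)-c_-(r)\mathfrak a_-(r)|
 \lesssim S\,n(r)^{p-2}e(r).
\end{equation}

The claim and $S$ are invariant under translations and mass-preserving
dilations, so take $a=0$ and $r=1$. Both $|V-mK|$ and $|P-n|K||$ are bounded
by $\mathcal E=\int|E_y|\dd\mu(y)$. By \eqref{eq:Ey},
$\|\mathcal E\|_{L^q(A)}\lesssim e$ for $1\le q<p$. On the convex cone
$\{0\le s\le t,\ t>0\}$, the function $H(s,t)=s^p/t$ satisfies
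$H\le t^{p-1}$ and $|\nabla H|\lesssim t^{p-2}$. Use the mean value theorem
where $\mathcal E\le n|K|/2$, and the size bound elsewhere. On $A$ this gives
\[
 \bigl|H(|V|,P)-H(|mK|,n|K|)\bigr|
 \lesssim n^{p-2}\mathcal E+\one_{\{p>2\}}\mathcal E^{p-1}.
\]
The integral of the right side over $A$ is $O(n^{p-2}e)$. For $p>2$, this
uses $q=p-1$ and $e\le n$. Now
\[
 \Phi(V)|K|/P=\phi(V)|K|H(|V|,P),\qquad
 |K|H(|mK|,n|K|)=|m|^pn^{-1}|x|^{-d}.
\]
Hence
\[
 I_1=\frac{|m|^p}n\int\zeta\,w\,\phi(V)\dd x+O(Sn^{p-2}e).
\]
If $m=0$, the claim follows. Otherwise $V=m(K+U)$ with
$U=m^{-1}\int E_y\dd f(y)$. Apply Proposition~\ref{prop:stability} to
$\phi$ or $\phi(-\,\cdot)$, according to the sign of $m$. Replacing $\phi(V)$
by $\phi(mK)$ costs at most
\[
 C\frac{|m|^p}n\,S\frac e{|m|}\le CSn^{p-2}e.
\]
This proves \eqref{eq:one-scale}.

By \eqref{eq:ftc}, the errors in \eqref{eq:one-scale} integrate to
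$O(S\|f\|^{p-1})$. For the main terms, a change of variables gives
\[
 \left|\int_s^t\mathfrak a_\pm(r)\frac{\dd r}r\right|
 =\left|\int\chi(\tau)J_w^\pm(a;s\tau,t\tau)\frac{\dd\tau}\tau\right|
 \le\cP(w,\phi).
\]
Also $c_\pm\le\|f\|^{p-1}$ and $|c_\pm'|\le(p+1)n^{p-2}n'$. Integration by
parts and \eqref{eq:ftc} show that
\[
 \left|\int_s^tc_\pm\mathfrak a_\pm\frac{\dd r}r\right|
 \lesssim\cP(w,\phi)\|f\|^{p-1}
\]
uniformly in $0<s<t$. Letting $s\to0$ and $t\to\infty$ proves
\eqref{eq:one-centre}.
\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of \eqref{eq:necessity}]
By rotational symmetry, $K*\rho_r(x)=q(|x|/r)K(x)$ with a scalar function
$q$. The field $K*\rho$ is bounded and equals $K+O(|x|^{-\beta-1})$ at
infinity, so
\[
 |q(t)-\one_{\{t>1\}}|\lesssim\min\{t,1/t\}^{\beta_0}.
\]
The function $s\mapsto\Phi(s\theta)$ has Lipschitz constant
$O(\|\phi\|_0)$ on bounded intervals of $\R$, uniformly in
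$\theta\in\Sph^{d-1}$. Consequently, for $r<R$,
\[
 \bigl\|\Phi(\pm K*(\rho_r-\rho_R))-\one_{\{r<|x|<R\}}\Phi(\pm K)\bigr\|_1
 \lesssim\|\phi\|_0.
\]
Apply \eqref{eq:density} to $f=\pm(\rho_r-\rho_R)(\cdot-a)$. This completes
the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:whole}]
Take $\alpha=1$ and $w=1$, so that $\cV(w)=\cP(w,\phi)=0$. Apply
\eqref{eq:main} to $f=\Delta u/\sigma(\Sph^{d-1})$, for which
$K*f=\nabla u$. For the second assertion take
$\phi=\one_E-\sigma(E)/\sigma(\Sph^{d-1})$.
\end{proof}

\section{Tangent models and PDE inequalities}\label{sec:tangent}

\begin{lemma}\label{lem:classes}
One has $\cV(\one_\Omega)<\infty$ if $\Omega$ is convex, or if $\Omega$ is a
bounded open set whose boundary is covered by finitely many compact pieces
of rotated $C^{1,\mathrm{Dini}}$ graphs.
\end{lemma}

\begin{proof}
A ray crosses the boundary of a convex set transversally at most twice. The
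area formula for radial projection then gives
$\cV(\one_\Omega)\le2\sigma(\Sph^{d-1})$.

In the second case we argue as in \cite[Section~4]{LZ1}. Consider a graph
$x_d=g(x')$, where $\nabla g$ is bounded and has Dini modulus $\varpi$. Put
$D=|g(y')-y_d|$ and $r=|x'-y'|$. On the graph,
\[
 |n\cdot(x-y)|\le D+r\varpi(r),\qquad |x-y|\gtrsim D+r.
\]
The integral of $(D+r\varpi(r))(D+r)^{-d}$ over a fixed bounded set of
$x'\in\R^{d-1}$ is bounded uniformly in $y$.
\end{proof}

Since $\phi$ is rough, we compare different centres by translating the
weight and not the kernel.

\begin{lemma}\label{lem:translate}
If $|a-b|\le r<R$, then
$|J_w^\pm(a;r,R)-J_w^\pm(b;r,R)|\lesssim\|\phi\|_0\cR(w)$.
\end{lemma}

\begin{proof}
For $s\ge|a-b|$,
\[
 \int_{B_s}|w(a+z)-w(b+z)|\dd z\le|a-b|\,|Dw|(B(a,2s))
 \lesssim\cR(w)|a-b|s^{d-1}.
\]
Sum over dyadic annuli.
\end{proof}

Suppose that $\phi$ has mean zero and $\Omega$ is a bounded Lipschitz
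domain. Annuli with outer radius at most $\dist(a,\partial\Omega)$ contribute
zero, and larger ones can be moved to a nearest boundary point. Radii above
a fixed $r_0$ contribute at most $\|\phi\|_0|\Omega|r_0^{-d}$. Thus,
\emph{to bound $\cP(\Omega,\phi)$, it suffices to consider boundary centres
and small radii.}

\begin{proof}[Proof of Corollary~\ref{cor:tangent}]
By Lemma~\ref{lem:classes} and Theorem~\ref{thm:main}(a), we must show that
$\cP(\Omega,\phi)<\infty$ is equivalent to \eqref{eq:cancel}. Let $G$ be the
tangent model at $b\in\overline\Omega$. There is a Dini modulus $\varpi$ such
that
\[
 |(\Omega\mathbin\triangle(b+G))\cap B(b,s)|\lesssim s^d\varpi(Cs),
 \qquad 0<s<r_b.
\]
For a $C^{1,\mathrm{Dini}}$ domain this follows from the graph
representation, with $r_b=r_0$ at all boundary points. For a cornered Dini
domain it is \cite[Lemma~1.3]{LZ1}. There $r_b=r_0$ at vertices, and
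$r_b=\min\{r_0,c_0D_b\}$ at other boundary points, where $D_b$ is the
distance to the set of vertices. Summing over dyadic annuli gives
\[
 J_{\one_\Omega}^\pm(b;r,R)
 =\log\frac Rr\int_{G\cap\Sph^{d-1}}\phi(\pm\theta)\dd\sigma+O(\|\phi\|_0),
 \qquad r<R\le r_b.
\]
Letting $r\to0$ proves that \eqref{eq:cancel} is necessary. Conversely,
\eqref{eq:cancel} bounds all boundary tests with radii below $r_b$. Radii
between $c_0D_b$ and $D_b$ contribute $O(\|\phi\|_0)$. Radii above $D_b$ are
moved to a nearest vertex by Lemma~\ref{lem:translate}.
\end{proof}

The equivalence of \eqref{eq:cancel} with $\cP(\Omega,\phi)<\infty$ does not
involve $\alpha$, since $\cP$ does not.

\begin{proof}[Proof of Corollary~\ref{cor:pde}]
On each of these domains, every $u\in C^\infty(\overline\Omega)$ admits a
finite measure $f$ with $K_1*f=\nabla u$ in $\Omega$ and
$\|f\|\le C_\Omega N_\Omega(u)$. This is
\cite[Proposition~5.1]{StDomains} for smooth domains, and
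\cite[Proposition~4.8 and Theorem~4.10]{LZ1} for the two planar classes.
Since $\nabla u$ is bounded on $\Omega$, estimate \eqref{eq:main} applies
directly to $f$. This proves sufficiency.

Conversely, for $f\in C_c^\infty$ let $u$ be a smooth potential with
$\nabla u=K_1*f$. Then
$N_\Omega(u)\lesssim(1+\cV(\one_\Omega))\|f\|_1$. So the PDE inequality
implies $\cC(\Omega,\phi)<\infty$, and \eqref{eq:necessity} applies.
\end{proof}

\section{Obstructions and sharp regularity}\label{sec:sharp}

\subsection{Repeating a perturbation on many scales}
Assume that $\alpha=1$, or that $\alpha<1$ and $\phi$ is continuous on the
sphere. Let $\Gamma=|x|^{1-\beta}/(1-\beta)$, or $\Gamma=\log|x|$ if
$\beta=1$, so that $\nabla\Gamma=K$. Let $L$ be the multiple of
$(-\Delta)^{(1+\alpha)/2}$ with $L\Gamma=\delta_0$. Then $\nabla u=K*Lu$, and
\begin{equation}\label{eq:potential-form}
 \left|\int w\,\Phi(\nabla u)\dd x\right|\le\cC(w,\phi)\|Lu\|_1^p
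 \qquad(u\in C_c^\infty(\R^d)).
\end{equation}
For $\alpha=1$ this is \eqref{eq:density}. For $\alpha<1$, the function $Lu$
is smooth, has mean zero, and is $O(|x|^{-d-1-\alpha})$. Approximate it by
test functions of mean zero in the norm $\sup(1+|x|)^{d+1}|\cdot|$. The
potentials converge in the norm $\sup(1+|x|)^{\beta+1/2}|\cdot|$, so
dominated convergence gives \eqref{eq:potential-form}.

If $\eta\in C_c^\infty$ equals one near the origin, then
\begin{equation}\label{eq:cutoff}
 \|L(\eta\Gamma)\|<\infty,\qquad
 \limsup_{t\downarrow0}\|L(\eta\,(\Gamma*\rho_t))\|_1<\infty.
\end{equation}
For $\alpha=1$ use the product rule. For $\alpha<1$, the functions
$(1-\eta)(\Gamma*\rho_t)$ are bounded in $C^2(\R^d)$, so
$L(\eta(\Gamma*\rho_t))=\rho_t+O(1)$. Far from $\supp\eta$, this function is
$O(|x|^{-d-1-\alpha})$. The same argument applies to $\eta\Gamma$.

\begin{lemma}\label{lem:amplify}
Let $A_1=\{1<|x|<2\}$ and $h\in C_c^\infty(A_1)$. Suppose that the annuli
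$r_1A_1,\dots,r_NA_1$ are disjoint, and that $w(r_jx)=w_0(x)$ for $x\in A_1$
and all $j$. Then
\[
 N\left|\int_{A_1}w_0\bigl[\Phi(K+N^{-1}\nabla h)-\Phi(K)\bigr]\dd x\right|
 \lesssim\cC(w,\phi)(1+\|Lh\|_1)^p.
\]
\end{lemma}

\begin{proof}
The dilation $g_{[r]}(x)=r^{1-\beta}g(x/r)$ preserves $\|Lg\|$. Fix $\eta$ as
above, and put $v=(\eta\Gamma)_{[R]}-(\eta\Gamma)_{[r]}$ with $r$ small and
$R$ large. Then $v\in C_c^\infty$, $\|Lv\|_1\lesssim1$, and $\nabla v=K$ on all
$N$ annuli. Apply \eqref{eq:potential-form} to $v$ and to
$v+N^{-1}\sum_jh_{[r_j]}$, and subtract. The two integrands agree outside the
annuli. By critical scaling, each annulus makes the same contribution.
\end{proof}

\subsection{Bounded variation on arbitrary planar sets}

\begin{proof}[Proof of Theorem~\ref{thm:bv}]
Theorem~\ref{thm:main}(b) and Lemma~\ref{lem:visual} show that (ii) implies
(i). Suppose that (ii) fails, and normalize $\|\phi\|_0\le1$. The function
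$\varphi(t)=\phi(e_t)$ is $\pi$-periodic and has integral zero over every
interval of length $\pi$. We omit the sign in $J$. Fix a large number
$\Lambda$. Constants below do not depend on it unless indicated.

\smallskip
\emph{Step 1: Integration along lines.}
Let $\ell$ be a line at distance $D>0$ from $a$. On $\ell$, the measure
$|x-a|^{-2}\dd s$ is $D^{-1}$ times the angle measure at $a$. Hence
$\Phi(K(\cdot-a))$ has integral zero over $\ell$. For $D<r$, the part of
$\ell$ outside $B(a,r)$ subtends the angle $2\arcsin(D/r)\le\pi D/r$.
Therefore
\begin{equation}\label{eq:line}
 \left|\int_{\ell\cap\{r<|x-a|<R\}}\Phi(K(x-a))\dd s\right|
 \le\frac\pi r\one_{\{D<r\}}+\frac\pi R\one_{\{D<R\}}.
\end{equation}
By Fubini's theorem, $\cP(w,\phi)\le4\pi\|w\|_\infty$ whenever $w$ is
constant along the lines of some fixed direction.

\smallskip
\emph{Step 2: A smooth weight.}
There is an open interval $I$ of length $\pi/2$ on which $\varphi'$ is not a
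finite measure. Choose $b\in C_c^\infty(I)$ with $|b|\le1$ and
$|\int_Ib'\varphi|\ge\Lambda$. Extend $b$ to the circle by $b(t+\pi)=-b(t)$,
and by zero outside $I\cup(I+\pi)$. Fix a nonzero
$\chi_1\in C_c^\infty((1,2))$ with $0\le\chi_1\le1$, and put
$w_0(se_t)=\chi_1(s)b(t)$.

Let $Q(a)=\sup_{r<R}|J_{w_0}(a;r,R)|$. We claim that $Q\le C$, independently
of $b$. This is clear if $|a|<1/2$ or $|a|>3$. Otherwise write the integral
in polar coordinates about the origin. On the line $\R e_t$, freeze the
Lipschitz factor $s\chi_1(s)$ at $s=a\cdot e_t$. Let $D(t)$ be the distance
from $a$ to this line. The frozen integral is controlled by
\eqref{eq:line}, and the error is at most
\[
 C\int_\R\frac{\min\{1,|\tau|\}}{\tau^2+D(t)^2}\dd\tau\lesssim\log\frac6{D(t)}.
\]
Since $D(t)=|a||\sin(t-\arg a)|$, both bounds have uniformly bounded
integrals in $t$. This proves the claim.

Moreover $Q(0)=0$, because $w_0$ is odd and $\phi$ is even. As $w_0$ is
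smooth and supported in $A_1$, it follows that
$Q(a)\le C_b\min\{|a|,|a|^{-2}\}$. For $\varrho$ sufficiently large, depending
on $b$, the weight $w=\sum_{j=1}^Nw_0(\varrho^{-j}\cdot)$ therefore satisfies
\[
 |w|\le1,\qquad \cP(w,\phi)\le\sup_a\sum_jQ(\varrho^{-j}a)\le C.
\]

Fix $h\in C_c^\infty(A_1)$, independent of $b$, such that $h(se_t)=t$ near the
set $\{s\in\supp\chi_1,\ t\in\overline I\}$ and $h=0$ near the opposite set. On
the first set,
\[
 K+\tau\nabla h=\sqrt{1+\tau^2}\,s^{-1}e_{t+\arctan\tau}.
\]
With $c_1=\int\chi_1(s)\dd s/s$, we obtain
\begin{align*}
 \int w_0\bigl[\Phi(K+\tau\nabla h)-\Phi(K)\bigr]\dd x
 &=c_1\int_Ib(t)\bigl[(1+\tau^2)\varphi(t+\arctan\tau)-\varphi(t)\bigr]\dd t\\
 &=-c_1\tau\int_Ib'\varphi\dd t+O_b(\tau^2).
\end{align*}
For $N$ large, Lemma~\ref{lem:amplify} gives $\cC(w,\phi)\ge c\Lambda$.

Let $g$, with $0\le g\le1$, be a dilate of a fixed smooth bump function that
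equals one on $\supp w$. Since $\phi$ has mean zero, $\cP(g,\phi)\le C$. The
weight $w$ is the difference of $(g+w)/2$ and $(g-w)/2$. So one of these two,
which we call $v$, satisfies
\[
 v\in C_c^\infty(\R^2),\qquad 0\le v\le1,\qquad \cP(v,\phi)\le C,\qquad
 \cC(v,\phi)\ge c\Lambda.
\]

\smallskip
\emph{Step 3: From a weight to an open set.}
Define the bounded open sets
\[
 O_\eps=\{x:\dist(x_2/\eps,\mathbb Z)<v(x)/2\}.
\]
Their indicators converge weak-$*$ to $v$ as $\eps\downarrow0$. Hence
$\liminf\cC(O_\eps,\phi)\ge c\Lambda$. Put $r_0=(1+\|v\|_{C^2})^{-1}$ and take
$\eps<r_0$ small. We bound $\cP(O_\eps,\phi)$ in three ranges of radii.

For $r\ge r_0$, the functions $\one_{\{r<|x-a|<R\}}\Phi(K(x-a))$ form a
relatively compact subset of $L^1(\supp v)$. The corresponding tests thus
converge uniformly to those of $v$.

For radii between $\eps$ and $r_0$, replace $v(x)$ by $v(a)$ in the
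definition of $O_\eps$. The new set depends only on $x_2$, so Step~1 applies.
For $s\ge\eps$, the two sets differ within $B(a,s)$ by measure
$O(s^3/r_0)$. The resulting errors have a bounded sum over dyadic
$s\le r_0$.

For radii below $\eps$, use the almost everywhere identity
\[
 \one_{O_\eps}=\sum_{k\in\mathbb Z}
 \bigl(\one_{\{x_2-k\eps+\eps v/2>0\}}-\one_{\{x_2-k\eps-\eps v/2>0\}}\bigr).
\]
At most three summands are nonzero on $B(a,\eps)$. Each defining function has
gradient of length at least $1/2$, and its Hessian is bounded by one.
Replace it by its first Taylor polynomial at $a$. This gives a half-plane, to
which Step~1 applies. The set changes within $B(a,s)$ by measure $O(s^3)$,
which is again summable.

Thus $\cP(O_\eps,\phi)\le C$ for all sufficiently small $\eps$.

\smallskip
\emph{Step 4: One fixed set.}
Since $\Lambda$ is arbitrary, for each $k\ge1$ there are a bounded open set
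$\Omega_k$ and $f_k\in C_c^\infty$ of mean zero with
\[
 \cP(\Omega_k,\phi)\le C,\qquad \|f_k\|_1=1,\qquad
 \left|\int_{\Omega_k}\Phi(K*f_k)\right|\ge k.
\]
Translate and dilate so that $\Omega_k\cup\supp f_k\subset B(z_k,4^{-k-2})$,
where $z_k=(2^{-k},0)$. Put $\Omega=\bigcup_k\Omega_k$. The balls
$B(z_k,2^{-k-2})$ are disjoint. If $a$ lies outside the $k$th one, then
$|x-a|\gtrsim2^{-k}$ on $\Omega_k$, and so
$\int_{\Omega_k}|x-a|^{-2}\dd x\lesssim4^{-k}$. Hence $\cP(\Omega,\phi)<\infty$.
For the same reason, $\int_{\Omega_j}|K*f_k|^2\lesssim4^{-j}$ when $j\ne k$.
Therefore $|\int_\Omega\Phi(K*f_k)|\ge k-C$, and $\cC(\Omega,\phi)=\infty$.
\end{proof}

\subsection{The H\"older threshold}

\begin{proof}[Proof of Theorem~\ref{thm:holder}\textup{(i)}]
Write $x=(x',x_d)$, and let $\phi(\theta)=|\theta'|^{1-\alpha}-c$, with $c$
chosen to give mean zero. This function is even, so its integral over every
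hemisphere vanishes. Thus $\cP(\R^d,\phi)=0$, and $\cP(B_1,\phi)<\infty$ by
Section~\ref{sec:tangent}.

Suppose that $\cC$ is finite on one of these two sets. Then
Lemma~\ref{lem:amplify} applies with $w_0=1$ for every $N$. We have
$\Phi\in W^{1,1}_{\rm loc}$. For small $\tau$, the maps $K+\tau\nabla h$ are
diffeomorphisms of $A_1$ onto $K(A_1)$ that depend continuously on $\tau$ in
$C^1$. So $\int_{A_1}\Phi(K+\tau\nabla h)$ is differentiable in $\tau$. Letting
$N\to\infty$ gives
\begin{equation}\label{eq:first-variation}
 \left|\int_{A_1}\nabla\Phi(K)\cdot\nabla h\dd x\right|\le C(1+\|Lh\|_1)^p.
\end{equation}
Let $y=(0,\dots,0,3/2)$ and $h=(\eta\,(\Gamma*\rho_t))(\cdot-y)$, where
$\eta\in C_c^\infty(B_{1/4})$ is nonnegative and equals one near zero. By
\eqref{eq:cutoff}, the right side of \eqref{eq:first-variation} stays bounded
as $t\downarrow0$.

The convolution of two radially nonincreasing functions is radially
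nonincreasing. Applied to $-\Gamma$ and $\rho_t$, this gives
$K*\rho_t(z)=g_t(z)z$ with $g_t\ge0$. Also $g_t(z)\to|z|^{-\beta-1}$ for
$z\ne0$. On $B(y,1/4)$,
\[
 \nabla\Phi(K(x))=b(x)|x'|^{-1-\alpha}(x',0)+O(1),\qquad b\simeq1,
\]
and $\nabla h=(\eta\,K*\rho_t)(\cdot-y)+O(1)$. Both $|x'|^{-\alpha}$ and $K$ are
locally integrable. The integral in \eqref{eq:first-variation} is therefore
\[
 \int\eta(x-y)\,b(x)\,|x'|^{1-\alpha}g_t(x-y)\dd x+O(1).
\]
By Fatou's lemma this tends to infinity, since $|z'|^{1-\alpha}|z|^{-\beta-1}$
is homogeneous of degree $-d$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}\textup{(ii)}]
Let $X$ be the Banach space, under $\|\cdot\|_0$, of continuous even
functions on $\Sph^1$ that have mean zero and vanish where
$|\theta_2|\le|\theta_1|/2$. Choose an odd Lipschitz function $g$ with
$g(4s)=4g(s)$, smooth away from $0$ and the points $\pm4^j$, $j\in\mathbb Z$,
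such that
\[
 g(1+\tau)=1+\tfrac1{10}\tau\sin\log|\tau|\qquad\text{for small }|\tau|.
\]
Put $G=\{x_2>g(x_1)\}$. Let $\Omega\subset G$ be a bounded Lipschitz domain
whose boundary consists of the graph over $[-2,2]$, closed up smoothly by a
smooth arc.

We first show that $\cP(\Omega,\phi)<\infty$ for every $\phi\in X$. It
suffices to consider boundary centres $b$ and small radii. At $b=0$ the small
annular tests vanish, since $\one_G(x)+\one_G(-x)=1$ almost everywhere and
$\phi$ is even with mean zero. For $b\ne0$, radii above $|b|$ are moved to the
origin by Lemma~\ref{lem:translate}. Radii between $c|b|$ and $|b|$ contribute
$O(\|\phi\|_0)$. By self-similarity and compactness, for a fixed small $c$ the
boundary in $B(b,c|b|)$ has one of two forms:
\begin{itemize}[leftmargin=2em]
\item It is a smooth arc of curvature $O(1/|b|)$. Comparison with the tangent
half-plane then gives the bound $O(\|\phi\|_0)$.
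\item It is a graph of slope at most $1/2$. Then $\Omega$ differs from the
horizontal half-plane through $b$ only where $\phi(x-b)=0$, and the tests
vanish.
\end{itemize}

Suppose that $\cC(\Omega,\phi)<\infty$ for all $\phi\in X$. The uniform
boundedness principle gives $\cC(\Omega,\phi)\le C\|\phi\|_0$. Let $B$ be a
small disc about $y=(1,1)$, let $h\in C_c^\infty(B)$, and let $\phi\in X$ be
smooth. Apply Lemma~\ref{lem:amplify} with $w_0=\one_G$ and with small powers
of $1/4$ as radii, and let $N\to\infty$. Since
$\nabla\Phi(K)=2\phi K+\nabla\phi$, we get
\[
 \left|\int_G(2\phi K+\nabla\phi)\cdot\nabla h\dd x\right|
 \le C\|\phi\|_0(1+\|\Delta h\|_1)^2.
\]
Green's formula and the bound $\|\nabla h\|_1\lesssim\|\Delta h\|_1$ turn this
into
\[
 \left|\int_{\partial G}\phi\,\partial_nh\dd s\right|
 \le C\|\phi\|_0(1+\|\Delta h\|_1)^2.
\]
By density, the last inequality holds for all $\phi\in X$. The polar angle is
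strictly monotone along $\partial G$ near $y$. So every continuous function on
$\partial G\cap\overline B$ is the restriction of an element of $X$ of
comparable norm. Hence
$\|\partial_nh\|_{L^1(\partial G)}\le C(1+\|\Delta h\|_1)^2$.

Take $h=(\eta\,(\Gamma*\rho_t))(\cdot-y)$ with $\eta$ of small support, and let
$t\downarrow0$. By \eqref{eq:cutoff} and Fatou's lemma, $|n\cdot K(x-y)|$ is
integrable over $\partial G$ near $y$. But its integral is the total variation
of the angle $\arctan(\frac1{10}\sin\log|\tau|)$ near $\tau=0$, which is
infinite. Thus some $\phi\in X$ has $\cC(\Omega,\phi)=\infty$.
\end{proof}

\section{Scope and further questions}\label{sec:scope}

Our theorems concern the kernels $x|x|^{\alpha-d-1}$. The proofs use that
these kernels are radial gradient fields, and we make no claim about rough
integrands for the more general kernels of \cite{StWhole,LZ1,LZ2}.

The characterization on arbitrary open sets, Theorem~\ref{thm:bv}, is proved
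for the planar Newton kernel and even integrands. For $d\ge3$, or without
evenness, Theorem~\ref{thm:main}(b) shows that finite visual variation of
$\phi$ is sufficient. We do not know the exact condition in those cases. The
set constructed for Theorem~\ref{thm:bv} is disconnected, and the Lipschitz
counterexample in Theorem~\ref{thm:holder}(ii) is planar. Between continuity
and H\"older continuity, we have not determined the optimal modulus for the
Newton kernel on Lipschitz domains. Finally, Corollary~\ref{cor:pde} relies on
the known potential representations. It extends to any bounded Lipschitz
domain of finite visual variation on which such a representation is
available.

\end{document}
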